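\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Plateau Inflation followed by Born-Infeld Reheating from the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a model of quintessential inflation in which Born-Infeld radiation is created from the vacuum, so that its density need not be supplied as an initial condition. The inflaton potential $V$ is taken to be part of the brane tension, $\lambda_b+V$. Its fall at the end of inflation amplifies the gauge field without any new field or coupling constant. For linear fluctuations we prove lower bounds on the radiation produced. It outgrows the relic gravity waves and inflaton quanta as a power of $1/\lambda_b$ whenever the logarithmic slope of the potential stays above $8/\sqrt6$ in Planck units. We also prove upper bounds on both relics, with no ultraviolet cutoff or sudden approximation. On an exact background of Einstein gravity with $n_s\simeq0.966$ and plateau height $10^4\lambda_b$, gravity waves carry less than $5\times10^{-5}$ of the radiation density, and the two relics together give $\Delta N_{\rm eff}<0.037$ if the radiation thermalizes above the electroweak scale. The density perturbations are adiabatic, and the coupling switches itself off before the field becomes quintessence.
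\end{abstract}

\maketitle

\section{Introduction}

A scalar field which drives inflation and survives as quintessence cannot reheat the universe by decaying \cite{pv}. Inflation is followed by a kinetic regime, which ends when a small admixture of radiation overtakes the field. Gravitational particle production supplies such radiation \cite{ford}, but it supplies gravity waves in a comparable amount \cite{sss,ft}. Quanta of the inflaton itself form a second kind of dark radiation, which is often the more dangerous one \cite{eroncel}. The two together must respect $\Delta N_{\rm eff}<0.107$ at 95\% confidence \cite{gh}.

The usual remedies enlarge the model. Instant preheating \cite{fkl}, the curvaton \cite{curvaton} and non-minimal reheating \cite{dm} need another scalar with its own couplings. Gauge fields can be produced through an axial or dilatonic interaction of adjustable strength \cite{hkn,ratra}. Gravitational reheating can be rescued by many additional light species \cite{klsy}.

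A more economical proposal was made by Sami, Dadhich and Shiromizu \cite{sds}, following Ref.~\cite{stu}. They identified the radiation with the gauge field already present in the Born-Infeld action of the brane. In their treatment this matter survives inflation by imitating a cosmological constant. Its density at the end of inflation is then chosen by hand, at about $10^{-7}$ of the inflaton density, so as to bring the gravity waves down to 20\% of the radiation. The action was truncated, and fluctuations of the Born-Infeld matter were left as an open problem. The truncation matters, because the full theory obeys the strong energy condition \cite{rt} and its matter is erased by inflation.

In this paper we show that the economy of Ref.~\cite{sds} can be kept and the initial condition removed. We place the inflaton potential in front of the Born-Infeld determinant. Photon production by a rolling field in such an action has been studied for tachyon condensation and for other brane scalars \cite{cfm,gst,bdd}, and we borrow this idea. Here the tension falls to a nonzero value and the inflaton has an ordinary kinetic term, so that one is left with ordinary photons and a kinetic regime. Our main result, Eq.~(\ref{main}), is an explicit upper bound on the ratio of gravity waves and inflaton quanta to Born-Infeld radiation. We know of no earlier bound of this kind, covering all wavelengths of all three fields, for a model of quintessential inflation. One of our tools is the set of Zakharov-Faddeev trace identities \cite{zf}. Ageeva and Stepanov \cite{as} have recently applied these to cosmological perturbations and to bounds on graviton production, and we claim no priority for that method.

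Section II introduces the action and derives the general bounds. Section III applies them to an exact inflationary solution and follows its history. Section IV lists what remains open.

\section{Born-Infeld Matter on the Brane}

We write the action of a brane with tension $\tau$ as
\begin{equation}
S_{BI}=-\int d^4x\left[\tau\sqrt{-\det\left(g_{\mu\nu}+F_{\mu\nu}/\sqrt{\lambda_b}\right)}-\lambda_b\sqrt{-g}\right].
\end{equation}
The last term stands for the bulk contribution which cancels the vacuum tension $\lambda_b$. In terms of the electric displacement ${\bf D}$ and the magnetic field ${\bf B}$, the exact energy density of the gauge field is \cite{bb}
\begin{equation}
\rho_{BI}=\sqrt{\tau^2+X+Y}-\tau,\qquad X=\lambda_bD^2+\frac{\tau^2}{\lambda_b}B^2,\qquad Y=|{\bf D}\times{\bf B}|^2 .
\label{rho}
\end{equation}
At fixed comoving fluxes $X\propto a^{-4}$ and $Y\propto a^{-8}$. Since $X+Y=\rho_{BI}(\rho_{BI}+2\tau)$, the mean pressure obeys
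\begin{equation}
3(\rho_{BI}+P_{BI})=-a\frac{\partial\rho_{BI}}{\partial a}=\frac{2X+4Y}{\rho_{BI}+\tau}\ge2\rho_{BI}.
\label{sec}
\end{equation}
This is the strong energy condition of Ref.~\cite{rt}. At constant tension the averaged density therefore falls at least as fast as $a^{-2}$. The ratio $\rho_{BI}/\rho_\phi\sim10^{-7}$ chosen in Ref.~\cite{sds} would require $\rho_{BI}/\rho_\phi\gtrsim10^{-7}e^{140}/71\sim10^{52}$ seventy e-foldings earlier. The radiation has to be made when inflation ends.

We therefore take
\begin{equation}
S=S_{grav}-\frac12\int d^4x\sqrt{-g}\,(\partial\phi)^2+S_{BI},\qquad \tau=\lambda_b+V(\phi),
\label{action}
\end{equation}
with $V$ decreasing from a finite value towards zero. For $F_{\mu\nu}=0$ this is a canonical scalar with potential $V$. The quadratic gauge Lagrangian is $-\frac14(1+V/\lambda_b)F^2$. The gauge coupling is thus weaker during inflation than today, and it becomes constant once $V\ll\lambda_b$.

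In conformal time $\eta$, the linear modes of photons, gravitons and inflaton quanta all obey
\begin{equation}
(z^2\psi')'+k^2z^2\psi=0,\qquad z_{BI}=\sqrt{\tau/\lambda_b},\quad z_g=a,\quad z_s\propto a\dot\phi/H .
\end{equation}
The last two expressions assume Einstein gravity. Let $q=z'/z$, which vanishes as $\eta\to\pm\infty$. Writing $z\psi=\alpha_ke^{-ik\eta}+\beta_ke^{ik\eta}$ and $z\psi'=-ik(\alpha_ke^{-ik\eta}-\beta_ke^{ik\eta})$, we have
\begin{equation}
\alpha_k'=qe^{2ik\eta}\beta_k,\qquad\beta_k'=qe^{-2ik\eta}\alpha_k ,
\label{bog}
\end{equation}
with $\alpha_k=1$, $\beta_k=0$ in the initial vacuum. The final occupation numbers $n_k=|\beta_k|^2=|\alpha_k|^2-1$ give
\begin{equation}
a^4\rho_{BI}=\frac{{\cal E}_{BI}}{\pi^2},\quad a^4\rho_g=\frac{{\cal E}_g}{\pi^2},\quad a^4\rho_s=\frac{{\cal E}_s}{2\pi^2},\qquad{\cal E}\equiv\int_0^\infty k^3n_k\,dk .
\end{equation}
We need a lower bound on ${\cal E}_{BI}$ and upper bounds on ${\cal E}_g$ and ${\cal E}_s$.

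We first show that the radiation grows in proportion to the drop in tension. Iteration of Eq.~(\ref{bog}) gives
\begin{equation}
\alpha_k=\sum_{j\ge0}\int_{t_1<\dots<t_{2j}}q(t_1)\cdots q(t_{2j})\,e^{2ik\theta}\,d^{2j}t,\qquad\theta=\sum_{i=1}^j(t_{2i}-t_{2i-1}).
\end{equation}
For photons $q\le0$ is integrable. Hence $\alpha_k$ is bounded and analytic for ${\rm Im}\,k>0$, and every term is positive at $k=i\kappa$. Keep only the times in an interval of length $\Delta$, during which the tension falls from $\tau_1$ to $\tau_2$. The total weight of the products of $q$ is then $\cosh s$, where $e^{2s}=\tau_1/\tau_2$. An instant which divides $s$ into $s_1+s_2$ contributes to $\theta$ with weight $\sinh s_1\sinh s_2\le\frac12\cosh s$. The mean of $\theta$ is therefore at most $\Delta/2$, and convexity gives
\begin{equation}
\alpha_{i\kappa}\ge e^{-\kappa\Delta}\cosh s\ge\tfrac12e^{-\kappa\Delta}\sqrt{\tau_1/\tau_2}.
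\end{equation}
Let $\langle\cdot\rangle$ be the average over $k>0$ with weight $2\kappa/[\pi(k^2+\kappa^2)]$. Since $\ln|\alpha_k|$ is subharmonic, $\ln\alpha_{i\kappa}^2\le\langle\ln(1+n_k)\rangle$. The function $f=k^3(k^2+\kappa^2)^{-3/2}$ has $\langle\ln f\rangle=-\ln8$ and $\langle f\rangle=4/(3\pi)$. Jensen's inequality then gives
\begin{equation}
\frac{\alpha_{i\kappa}^2}{8}\le\langle(1+n_k)f\rangle\le\frac4{3\pi}+\frac{2{\cal E}_{BI}}{\pi\kappa^4}.
\end{equation}
Choosing $\kappa=2/\Delta$ we obtain, for any interval,
\begin{equation}
{\cal E}_{BI}\ge\frac1{\Delta^4}\left(\frac{\pi}{4e^4}\frac{\tau_1}{\tau_2}-\frac{32}3\right).
\label{power}
\end{equation}

Suppose that $-M_pV_{,\phi}/V\ge\alpha>\sqrt6$ after inflation. In the kinetic regime $\phi\simeq\sqrt6M_p\ln a$ and $\eta\propto a^2$, so $V$ falls at least as fast as $\eta^{-\sqrt6\alpha/2}$. Let the interval run from the end of inflation to the time when $V=\lambda_b$. For small $\lambda_b$, Eq.~(\ref{power}) gives ${\cal E}_{BI}\ge{\rm const}\times\lambda_b^{-1+8/(\sqrt6\alpha)}$. In Einstein gravity ${\cal E}_g$ and ${\cal E}_s$ do not depend on $\lambda_b$, and so
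\begin{equation}
\frac{\rho_g+\rho_s}{\rho_{BI}}\le{\rm const}\times\left(\frac{\lambda_b}{V_{end}}\right)^{1-8/(\sqrt6\alpha)}\qquad(\alpha>8/\sqrt6\simeq3.27).
\label{general}
\end{equation}
This covers the slopes $\alpha\ge5$ used in Ref.~\cite{sds}. However, linear theory needs $\rho_{BI}\ll\lambda_b$, so $\lambda_b$ cannot be lowered indefinitely. To exhibit a working range we need good constants, which the trace identities provide.

The variable $v=z\psi'$ satisfies
\begin{equation}
v''+(k^2-W)v=0,\qquad W=z\,(1/z)''=q^2-q' .
\label{schr}
\end{equation}
This is a scattering problem with transmission probability $1/(1+n_k)$. It has no bound state, since $-\partial^2+W=(-\partial+q)(\partial+q)$. For a smooth, rapidly decreasing $W$ without bound states, the moments $\mu_j=\int_0^\infty k^j\ell_k\,dk$ of $\ell_k=\ln(1+n_k)$ obey \cite{zf}
\begin{equation}
\mu_0=\frac\pi2\int W d\eta=\frac\pi2\int q^2d\eta,\qquad\mu_2=\frac\pi8\int W^2d\eta,\qquad\mu_4=\frac\pi{32}\int(W'^2+2W^3)\,d\eta .
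\label{trace}
\end{equation}
In our application $q=O(1/|\eta|)$ and $W=O(1/\eta^2)$. We therefore cut $q$ off smoothly at large $|\eta|$ and then remove the cutoff. The right hand sides converge, and so does each $n_k$, because $W$ converges in $L^1$. By Fatou's lemma Eq.~(\ref{trace}) still bounds the moments from above, which is all we need for $\mu_2$ and $\mu_4$. For photons the formula for $\mu_0$ remains an equality. Indeed Eq.~(\ref{bog}) gives the uniform bound $n_k\le\sinh^2\int|q|\,d\eta$, and $\mu_2$ controls the tail at large $k$.

For any $K>0$, the quantity $k^3(e^\ell-1)-K^3\ell$ with $\ell\ge0$ is non-negative if $k\ge K$. If $k<K$ its minimum is $K^3-k^3-3K^3\ln(K/k)$. Integration gives ${\cal E}\ge K^3\mu_0-9K^4/4$, and $K=\mu_0/3$ leads to
\begin{equation}
{\cal E}_{BI}\ge\frac{\mu_0^4}{108}=\frac{\pi^4}{1728}\left(\int q_{BI}^2\,d\eta\right)^4 .
\label{lower}
\end{equation}

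For the upper bounds we assume that $b\equiv-(1/z)'$ is positive and decreasing, so that $W=-zb'\ge0$. Write $v=Ae^{-ik\eta}+Be^{ik\eta}$ and vary the constants in Eq.~(\ref{schr}), which gives $B'=-iWe^{-ik\eta}v/(2k)$. Start with $A=1$, $B=0$, and put $|B|=\sinh\xi$, $|A|=\cosh\xi$. Then $\xi'\le W/(2k)$. Moreover $\xi$ is subadditive over successive intervals, since $e^\xi$ is the norm of the transfer matrix.

On a middle interval $[\eta_1,\eta_2]$ a better estimate is available. The kernel $\sin k(\eta-\tilde\eta)/k$ of the integral equation for $v$ is at most $\eta-\tilde\eta$ in modulus. Thus $|v|\le v_0$, where $v_0$ solves $v_0''=Wv_0$ with $v_0=1$, $v_0'=0$ at $\eta_1$. Explicitly,
\begin{equation}
v_0=\frac1z\left(z_1+b_1\int_{\eta_1}^\eta z^2d\tilde\eta\right),\qquad2k|B(\eta_2)|\le\int_{\eta_1}^{\eta_2}Wv_0\,d\eta=v_0'(\eta_2)\le b_1z_2 .
\end{equation}
Let $\Omega$ be the integral of $W$ outside this interval. Adding the outer intervals and using $\sinh(\xi+\chi)\le e^\chi(\sinh\xi+\chi)$, we find for any $\eta_1<\eta_2$
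\begin{equation}
n_k\le\frac{(b_1z_2+\Omega)^2}{4k^2}\,e^{\Omega/k}.
\label{point}
\end{equation}
This controls the long waves. For the short waves we use the identity $n=c(n)\,\ell\sqrt{1+n}$, in which $c=\sinh(\ell/2)/(\ell/2)$ increases with $n$. If $n_k\le C/k^2$ for $k\ge k_0$, the Cauchy-Schwarz inequality gives
\begin{equation}
\int_{k_0}^\infty k^3n_k\,dk\le c(C/k_0^2)\int_0^\infty k^2\ell_k\sqrt{k^2+C}\,dk\le c(C/k_0^2)\sqrt{\mu_2(\mu_4+C\mu_2)} .
\label{upper}
\end{equation}

\section{The Falling Tension Model}

Exponential inflation on a Randall-Sundrum brane, as used in Ref.~\cite{sds}, predicts a tensor to scalar ratio $r=24/({\cal N}+1)\simeq0.34$ \cite{tl}. The present limit is $r<0.036$ \cite{bk}. We therefore keep the steep exponential tail, join it to a plateau, and use four dimensional Einstein gravity. We choose
\begin{equation}
V=V_0\frac{e^{-6\delta\sigma}}{\cosh^2\sigma},\qquad\sinh\sigma=\exp\left(\frac{\phi}{\sqrt6\,\delta M_p}\right),\qquad0<\delta\le\frac1{50}.
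\label{pot}
\end{equation}
The potential tends to $V_0$ as $\phi\to-\infty$, and its tail has slope $\alpha=(2+6\delta)/(\sqrt6\,\delta)$. Define
\begin{equation}
V_0=3M_p^2m^2\delta^2,\qquad Q=V_0/\lambda_b,\qquad x=\tanh\sigma,\qquad y=1-x^2 .
\end{equation}
The Friedman equation and $\dot H=-\dot\phi^2/(2M_p^2)$ are solved exactly by
\begin{equation}
H=m\delta\,e^{-3\delta\sigma},\qquad\dot\phi=\sqrt6M_pHx,\qquad a=e^{\delta(\sigma-1/x+3)} .
\label{bg}
\end{equation}
Here $-\dot H/H^2=3x^2$, so the solution passes smoothly from inflation to the kinetic regime. We use units $m=1$ until Eq.~(\ref{main}). Then
\begin{equation}
h\equiv\frac{aH}{\delta}=e^{-\delta(2\sigma+1/x-3)},\qquad d\eta=\frac{d\sigma}{hx^2}=\frac{dx}{hx^2y},\qquad h\le\min\left\{1,\ e^{3\delta-\delta/x},\ e^{2\delta(1-\sigma)}\right\}.
\label{h}
\end{equation}
The bound $h\le1$ holds because $2\sigma+1/x$ has its minimum, $3.049$, at $x^2=1/3$.

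Consider first the Born-Infeld radiation. With $w=V/V_0$ we have $|q_{BI}|=hx^2(x+3\delta)\,w/(w+1/Q)$, and hence
\begin{equation}
2\int q_{BI}^2\,d\eta=\int_0^1hx^2(x+3\delta)\frac{w\,dw}{(w+1/Q)^2}.
\end{equation}
From $e^{2\sigma}\le4/y\le4/w$ it follows that $e^{-2\delta\sigma}\ge(w/4)^\delta$ and $y\le4^{3\delta}w^{1-3\delta}$. For $x^2\ge1/3$ we also have $1+3\delta/x\ge e^{2\delta/x}$ and $x^3\ge1-3y/2$. Therefore
\begin{equation}
hx^2(x+3\delta)\ge\left(\frac{e^4w}4\right)^\delta\left(1-\frac32y\right)\ge\left(\frac{e^4w}4\right)^\delta\left(1-\frac32\,4^{3\delta}w^{1-3\delta}\right).
\end{equation}
This is also true for $x^2<1/3$, where the middle expression is negative. Apart from the factor $(e^4/4)^\delta$, the negative term contributes at most $\frac32\,4^{3\delta}/(1-2\delta)<1.7$ to the integral. The positive term gives
\begin{equation}
\int_0^1\frac{w^{1+\delta}dw}{(w+1/Q)^2}\ge\frac1\delta-Q^{-\delta}\int_0^\infty t^{\delta-1}\frac{1+2t}{(1+t)^2}\,dt=\frac1\delta-\frac{\pi(1+\delta)}{\sin\pi\delta}\,Q^{-\delta}.
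\end{equation}
Equation (\ref{lower}) now yields, whenever $L>0$,
\begin{equation}
{\cal E}_{BI}\ge\frac{\pi^4L^4}{27648},\qquad L\equiv\left(\frac{e^4}4\right)^\delta\left[\frac{1-(1+1.04\,\delta)Q^{-\delta}}\delta-1.7\right].
\label{EBI}
\end{equation}
For $\delta\to0$ one has simply $L=\ln Q-2.74$.

We turn to the inflaton quanta, for which $z=ax$. Differentiation gives
\begin{equation}
b=e^{-3\delta\sigma}\left(y+\frac\delta x\right),\qquad W=h^2P,\qquad P=2x^4y+\delta\,xy(1+3x^2)+3\delta^2x^2 .
\label{W}
\end{equation}
Thus $b$ is positive and decreasing, and $W\le8/27+\delta+3\delta^2<0.318$. Also $W'=h^3x^2y\,dP/dx+2\delta h(1-3x^2)W$. We apply the triangle inequality in $L^2(d\eta)$ to the three terms of $P$. With Eq.~(\ref{h}) and $\int_0^1x^ny\,dx=2/[(n+1)(n+3)]$, this gives
\begin{align}
\|W\|&\le\sqrt{8/63}+\delta\sqrt{208/105}+3\delta^2\sqrt{1+1/(6\delta)}<0.389,\label{n1}\\
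\|W'\|&\le0.291+0.722\,\delta+1.44\,\delta^2+4\delta\|W\|<0.338 .\label{n2}
\end{align}
Using $\int W^3d\eta\le0.318\|W\|^2$ in Eq.~(\ref{trace}), we get
\begin{equation}
\mu_2<0.06,\qquad\mu_4<0.021 .
\label{mom}
\end{equation}

In Eq.~(\ref{point}) we choose $\delta/x_1=5\delta+\ln u$ and $\sigma_2=3+(\ln u)/(2\delta)$, with $u\ge1$ at our disposal. Then $b_1\le1.1+\ln u$ and $z_2\le e^{0.1}\sqrt u$, while
\begin{equation}
\Omega\le\int_0^{x_1}e^{3\delta-\delta/x}\left(2x^2+\frac\delta x+3\delta x+\frac{3\delta^2}y\right)dx+\int_{\sigma_2}^\infty e^{2\delta(1-\sigma)}\left[y\left(2+\frac{4\delta}x\right)+3\delta^2\right]d\sigma .
\end{equation}
For $u=1$ the first integral is below $0.00678+\delta e^{3\delta}{\rm E}_1(5\delta)<0.0455$, where ${\rm E}_1$ is the exponential integral and ${\rm E}_1(0.1)=1.8229$. The second is below $2.081(1-\tanh3)+3\delta/2<0.0403$. In the variables $t=\delta/x$ and $t=2\delta\sigma$ respectively, each integrand is $e^{-t}$ times a decreasing function. Shifting the end points by $\ln u$ therefore gives $\Omega\le0.086/u$. Consequently
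\begin{equation}
n_k\le\frac{0.424}{k^2}\,u\,(1+\ln u)^2\,e^{0.086/(ku)}\qquad\hbox{for all }u\ge1 .
\label{nk}
\end{equation}

We divide ${\cal E}_s$ into three parts. For $k\le0.05$ take $u=0.05/k$. Then $k^3n_k\le0.1184\,(1+\ln u)^2$, whose integral is $0.0296$. For $0.05\le k\le0.25$ take $u=1$. The bound on $k^3n_k$ is convex, with end values below $0.1184$ and $0.1496$, so its integral is below $0.0268$. For $k\ge0.25$ we have $n_k\le0.6/k^2$. Since $c(9.6)<1.25$, Eqs.~(\ref{upper}) and (\ref{mom}) bound this part by $0.0732$.

For the gravity waves $z=a$, $b=\delta e^{-3\delta\sigma}$, and $W=3\delta^2x^2h^2$ is just the last term of Eq.~(\ref{W}). Take $\eta_1\to-\infty$ and the same $\sigma_2$. Then $\Omega\le3\delta/(2u)$ and $n_k\le1.7\,\delta^2uk^{-2}e^{0.03/(ku)}$. The corresponding terms in Eqs.~(\ref{n1}) and (\ref{n2}) give $\|W\|<0.004$ and $\|W'\|<0.001$. The bounds (\ref{mom}) and (\ref{nk}) therefore hold for gravitons with an extra factor $0.0017$. Altogether
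\begin{equation}
{\cal E}_s<0.13,\qquad{\cal E}_g<2.3\times10^{-4}.
\label{dark}
\end{equation}

Combining Eqs.~(\ref{EBI}) and (\ref{dark}) we arrive at
\begin{equation}
\frac{\rho_g}{\rho_{BI}}<\frac{0.07}{L^4},\qquad\frac{\rho_g+\rho_s}{\rho_{BI}}<\frac{18.53}{L^4}.
\label{main}
\end{equation}
Neither an initial density nor the scale of inflation appears here. As in Ref.~\cite{sds}, we identify the Born-Infeld radiation with the visible radiation. If it thermalizes among $g_*$ degrees of freedom, entropy conservation gives
\begin{equation}
\Delta N_{\rm eff}=\frac{43}7\left(\frac{10.75}{g_*}\right)^{1/3}\frac{\rho_g+\rho_s}{\rho_{BI}}<\frac{53}{L^4}\qquad(g_*=106.75).
\end{equation}
For $\delta=1/50$ the values are
\begin{center}
\begin{tabular}{c|ccc}
$V_0/\lambda_b$ & $2.1\times10^3$ & $5\times10^3$ & $10^4$\\ \hline
$L$ & 4.74 & 5.54 & 6.16\\
$\Delta N_{\rm eff}<$ & 0.105 & 0.057 & 0.037
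\end{tabular}
\end{center}
Since $L$ increases with $Q$, the limit of Ref.~\cite{gh} is met in linear theory for all $Q\ge2.1\times10^3$. For $Q=10^4$ it is met even with $g_*=10.75$.

We now estimate the scales, taking $\delta=1/50$ and $Q=10^4$. On the plateau ${\cal N}\simeq\delta/x$ e-foldings remain, and the slow roll formulas give
\begin{equation}
A_s\simeq\frac{m^2{\cal N}^2}{24\pi^2M_p^2},\qquad n_s\simeq1-\frac2{\cal N},\qquad r\simeq\frac{48\delta^2}{{\cal N}^2}.
\end{equation}
Equation (\ref{EBI}) gives $a^4\rho_{BI}\ge0.51\,m^4$, which corresponds to $a_0T_0\sim m$ today. The pivot scale $0.05\,{\rm Mpc}^{-1}$ then leaves the horizon at ${\cal N}\simeq58$. With $A_s=2.1\times10^{-9}$,
\begin{equation}
n_s\simeq0.966,\qquad r\simeq6\times10^{-6},\qquad m\simeq3\times10^{13}\,{\rm GeV},\qquad\lambda_b^{1/4}\simeq1.6\times10^{14}\,{\rm GeV}.
\end{equation}
These agree with Planck and BICEP/Keck \cite{planck,bk}. The tilt lies two to three standard deviations below the value obtained by adding ACT and DESI data \cite{act}. In the kinetic regime Eq.~(\ref{bg}) gives $\rho_\phi=e^{12\delta}V_0/a^6$, so the radiation takes over at
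\begin{equation}
a_{eq}\lesssim4.5\times10^3,\qquad T_{eq}\equiv\rho_{BI}^{1/4}(a_{eq})\gtrsim5\times10^9\,{\rm GeV}.
\end{equation}
The initial condition of Ref.~\cite{sds} gave $T_{eq}\simeq2.4\times10^7$ GeV and $\rho_g/\rho_{BI}=0.2$, whereas here $\rho_g/\rho_{BI}<5\times10^{-5}$. A minimally coupled massless scalar receives the energy $\rho_g/2$. Gravitational production on the same background would thus need more than $4\times10^4$ such fields to match the single Born-Infeld field.

It remains to check the use of linear theory, and here we give estimates rather than bounds. At all times $n_k\le\sinh^2\int|q_{BI}|\,d\eta\le Q/4$. Only the modes with $k\lesssim\max|q_{BI}|\simeq m$ grow exponentially. Filling this whole band to the maximum gives $\rho_{BI}\lesssim Qm^4/(16\pi^2)$. The relative nonlinear correction in Eq.~(\ref{rho}) is then
\begin{equation}
\frac{\rho_{BI}}{2\lambda_b}\lesssim\frac{A_sQ^2}{4\delta^2{\cal N}^2}\simeq0.04\left(\frac Q{10^4}\right)^2 .
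\label{weak}
\end{equation}
The back reaction on the inflaton during production is of order $\rho_{BI}/V_0\lesssim10^{-5}$. We have also continued the kinetic regime indefinitely in computing $n_k$. This affects only the modes which are outside the horizon at $a_{eq}$, whose share of the energy is at most of order $A_s$ per logarithmic interval.

The question of Born-Infeld fluctuations raised in Ref.~\cite{sds} has a simple answer in this model. The gauge field has no background value, so it does not mix with linear scalar perturbations. Each Hubble patch produces the same mean radiation density at the same value of $\phi$. By the separate universe argument \cite{wmll}, the radiation inherits the curvature perturbation of the inflaton. Its intrinsic density fluctuation is quadratic in a Gaussian field with bounded $n_k$, and so is white noise on large scales. The corresponding power is of order $(k/m)^3\sim10^{-80}$ at the pivot scale.

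For the late time acceleration we add to Eq.~(\ref{pot}) a shallow exponential $V_1e^{-\gamma\phi/M_p}$ with $\gamma<1$, as in Ref.~\cite{bcn}. The constant $V_1$ is fixed by the present dark energy density, and the term is negligible in everything above. The field stops at $\phi\simeq\sqrt6M_p\ln(2a_{eq})\lesssim22M_p$ and thaws only when this term dominates. The gauge coupling then varies by a fraction $V/\lambda_b<10^{-100}$.

The sequence of events is as follows. (i) On the plateau the tension is almost constant, and Eq.~(\ref{sec}) removes any pre-existing gauge field. (ii) As inflation ends, the tension drops by a factor $1+Q$ in a fraction of an e-folding and amplifies the vacuum of the gauge field. (iii) Once $V\ll\lambda_b$, the photons decouple from the inflaton and the ratios (\ref{main}) are fixed. (iv) The kinetic regime ends within nine e-foldings. (v) The field freezes during the radiation era and returns as quintessence.

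\section{Summary and discussion}

We have shown that Born-Infeld matter can reheat quintessential inflation if the potential is counted as part of the brane tension. The action contains only the potential and the tension $\lambda_b$, as in Ref.~\cite{sds}, but the radiation density is now a consequence of the dynamics. Equation (\ref{general}) shows that the mechanism does not depend on a special potential. Equation (\ref{main}) shows that, for the potential (\ref{pot}), it overcomes both the gravity waves and the inflaton quanta at the level required by present data.

Three limitations should be kept in mind. (i) The bounds are proved for linear fluctuations. For $\delta=1/50$, the estimate (\ref{weak}) places the range $2\times10^3\lesssim V_0/\lambda_b\lesssim10^4$ inside that regime. We know of no reason for the mechanism to fail at smaller tension, but that case needs the nonlinear Born-Infeld equations. (ii) The lower bounds (\ref{power}) and (\ref{lower}) hold for any Friedman equation, including that of the Randall-Sundrum brane. The upper bounds use Einstein gravity, and we have not bounded the emission of bulk gravitons. Nor have we derived the action (\ref{action}) or the potential from string theory. (iii) The model contains no charged particles, baryons or dark matter. In quoting $\Delta N_{\rm eff}$ we assumed that the radiation thermalizes after it has been produced. If the gauge field is hypercharge, Schwinger pair creation offers a route to thermalization \cite{hkn}, and its effect during the amplification remains to be computed.

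\end{document}
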